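\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Thm*}{Theorem*}
\newtheorem*{Def*}{Definition*}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Lw}{\mathcal L_{1,\infty}}

\begin{document}

\title{Finite rank approximation and the noncommutative residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
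We give a short proof of the extension of Connes' trace theorem due to Kalton, Lord, Potapov and Sukochev, for the full class of Laplacian modulated operators in their theorem and for all traces on the weak trace class. Truncating the exponential series in the Fourier transform produces finite rank approximants whose ordinary traces are, up to a bounded error, the integrals that define the residue. One rearrangement of a series shows that these ordinary traces determine every singular trace. The proof quotes no commutator, Lidskii or measurability theorem, and it uses eigenvalues only for Hermitian operators. The accompanying eigenvalue formula and the trace theorem on closed manifolds are proved as well.

\medskip \noindent {\it Keywords:}
Connes' trace theorem, noncommutative residue, singular trace, commutator subspace, finite rank approximation.

\medskip \noindent {\it 2020 MSC:}
47B10, 47B47, 58B34, 58J42
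\end{abstract}

\section{Introduction}

The trace theorem of A.~Connes, \cite[Theorem 1]{C}, is the identity
$$
\Tr_\omega(P) = \frac{1}{d(2\pi)^d}\Res_W(P)
$$
between a Dixmier trace, \cite{Dix}, and the noncommutative residue, \cite{Wod}, of a classical pseudo-differential operator $P$ of order $-d$ in dimension $d$. N.~Kalton, S.~Lord, D.~Potapov and F.~Sukochev, \cite{KLPS}, extended it to symbols that are neither homogeneous nor smooth. They also determined when it holds for all normalised traces, continuous or not, on the ideal $\Lw$ of operators with singular values $O(n^{-1})$. Our purpose is a short and elementary proof of their theorem.

We first state it for pseudo-differential operators on $\mathbb R^d$. Such an operator is \emph{compactly based} when its symbol $p(x,\xi)$ vanishes for $x$ outside a compact set.

\begin{Def*}[The residue, \cite{KLPS}]
For a compactly based pseudo-differential operator $P$ of order $-d$ with symbol $p$, put
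$$
I_n(P) := \int_{\mathbb R^d}\int_{|\xi|\le n^{1/d}} p(x,\xi)\,d\xi\,dx, \qquad
\Res(P) := \left[\left\{\frac{d\, I_n(P)}{\log(1+n)}\right\}_{n=1}^\infty\right] \in \ell_\infty/c_0 .
$$
\end{Def*}

The class of a convergent sequence is identified with its limit. Throughout, $D:=\diag\{1/n\}_{n=1}^\infty$.

\begin{Thm*}[Trace theorem]\label{intro:trace}
Every compactly based pseudo-differential operator $P$ of order $-d$ belongs to $\Lw$. For $\rho\in\mathbb C$:
\begin{enumerate}[(i)]
\item $d(2\pi)^d\Tr_\omega(P)=\omega(\Res(P))$ for every Dixmier trace $\Tr_\omega$;
\item $d(2\pi)^d\Tr_\omega(P)=\rho$ for every Dixmier trace iff $\Res(P)=\rho$;
\item $d(2\pi)^d\tau(P)=\rho\,\tau(D)$ for every trace $\tau$ on $\Lw$ iff $I_n(P)=\frac{\rho}{d}\log n+O(1)$.
\end{enumerate}
\end{Thm*}

The main result of \cite{KLPS}, Theorem~6.32 there, asserts (i)--(iii) for all compactly based Laplacian modulated operators in $\Lw$. We prove it in that form as Theorem~\ref{main}, and Theorem*~\ref{intro:trace} is Corollary~\ref{psdo}.

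The original proof runs along the chain
$$
\text{traces}\ \longleftrightarrow\ \text{eigenvalues}\ \longleftrightarrow\ \text{diagonal matrix elements}\ \longleftrightarrow\ \text{symbol}.
$$
Since $P$ need not be normal, the first link requires the commutator theorems of \cite{DFWW}, \cite{K} and \cite{DK}, along with Lidskii and measurability theorems for Dixmier traces. The second is the theory of modulated operators. The third takes a windowed Fourier basis and several pages of estimates. The later treatment in \cite[Chapter 11]{LSZ}, carried over to other ideals in \cite{GU}, reworks the links but keeps the chain. The version for positive traces in \cite{SSUZ} quotes the eigenvalue theorem of \cite{KLPS}. There are other routes to Connes' original formula, e.g.~\cite{SZ}, \cite{Po}, \cite{McD}, but they depend on the homogeneous structure of the symbol.

We dispense with both middle terms of the chain. Say that $(G_n)$ approximates $T$ if
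$$
\rank G_n=O(n), \qquad \|T-G_n\|_2=O(n^{-1/2}),
$$
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The proof has three steps.
\begin{enumerate}[(1)]
\item By the Cauchy-Schwarz inequality, $T$ determines the numbers $\Tr G_n$ up to $O(1)$.
\item These numbers are bounded iff $T$ is a sum of commutators. Adjoints reduce the claim to Hermitian $T$, and then one rearrangement turns the eigenvalues into a telescoping series.
\item Restricting to a fixed ball in $x$ and then to $|\xi|\le n^{1/d}$ is, by Taylor's formula, very close to an operator $F_n$ of rank $O(n)$. We take $G_n=PF_n$, and Plancherel's theorem gives $\Tr G_n=(2\pi)^{-d}I_n(P)+O(1)$.
\end{enumerate}

The closest earlier method is that of A.~Pietsch, who computes traces from dyadic series of finite rank operators, \cite{P1}, \cite{P3}, \cite{P4}. Step (1) is a form of his idea. He also treated pseudo-differential operators on the torus, \cite{P2}, where frequency truncations already have finite rank. The conclusion of step (2) is known: it follows from \cite{DFWW}, or from Pietsch's correspondence between traces and shift invariant functionals, see \cite{SSUZ}. Our direct proof uses Riemann's rearrangement procedure and the familiar device of shifting partial sums. That space-frequency truncations are nearly of finite rank is classical, \cite{LP}, as is polynomial approximation of analytic kernels, see e.g.~\cite{LR}. Our contribution is to use this approximation to pass directly from the symbol to the traces, together with the one-step argument for (2).

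The second main theorem of \cite{KLPS}, on which the original proof rests, is no longer needed. It too has a short proof from the approximants.

\begin{Thm*}[Eigenvalue formula]\label{intro:eigen}
For $P$ as in Theorem*~\ref{intro:trace}, and its eigenvalues listed by decreasing modulus with algebraic multiplicity,
$$
\sum_{j=1}^n\lambda_j(P)=(2\pi)^{-d}I_n(P)+O(1).
$$
\end{Thm*}

The version for Laplacian modulated operators is Corollary~\ref{eigenLM}. Closed manifolds are treated in Theorem~\ref{manifold}. We do not revisit the results of \cite{KLPS} on other ideals or on local symbols over a manifold.

\section{Preliminaries}

Let $\mathcal H$ be a separable infinite dimensional complex Hilbert space with a fixed orthonormal basis $(h_j)$. We write $fe^*$ for the operator $u\mapsto(u,e)f$, and $\diag x:=\sum_j x_jh_jh_j^*$. A compact operator has a Schmidt expansion, with truncations $T_n$,
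\begin{equation}\label{schmidt}
T=\sum_{j=1}^\infty s_j(T)f_je_j^*, \qquad T_n:=\sum_{j=1}^n s_j(T)f_je_j^*,
\end{equation}
where $(e_j)$, $(f_j)$ are orthonormal and the singular values $s_j(T)$ decrease. Its eigenvalues $\lambda_j(T)$ are listed with algebraic multiplicity in any order of decreasing modulus. A finite list of non-zero eigenvalues is continued by zeros.

We use two textbook facts, \cite{GK}. For Hilbert-Schmidt operators $A$, $B$, $T$ and a finite rank operator $G$,
\begin{gather}
|\Tr(AB)|\le\|A\|_2\|B\|_2, \qquad\text{so}\qquad |\Tr G|\le(\rank G)^{1/2}\|G\|_2; \label{CS}\\
\min_{\rank G\le n}\|T-G\|_2^2=\|T-T_n\|_2^2=\sum_{j>n}s_j(T)^2. \label{best}
\end{gather}

The commutator subspace $\Com\Lw$ is the span of the operators $[T,X]=TX-XT$ with $T\in\Lw$ and $X$ bounded. A \emph{trace} is any linear functional on $\Lw$ that vanishes on this subspace. By linear algebra, $\Com\Lw$ is the common kernel of all traces.

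A \emph{dilation invariant state} is a state $\omega$ on $\ell_\infty$ that vanishes on $c_0$ and is invariant under $\{x_n\}\mapsto\{x_{\lceil n/l\rceil}\}$ for each $l\in\mathbb N$. The associated \emph{Dixmier trace} on $\Lw$ is the linear functional determined by
$$
\Tr_\omega(T)=\omega\Big(\Big\{\frac{1}{\log(1+n)}\sum_{j=1}^n s_j(T)\Big\}_{n=1}^\infty\Big), \qquad 0\le T\in\Lw .
$$

\section{Approximants and the commutator subspace}

\begin{definition}
An \emph{approximating sequence} for a bounded operator $T$ is a sequence of finite rank operators $G_n$ with $\rank G_n=O(n)$ and $\|T-G_n\|_2=O(n^{-1/2})$.
\end{definition}

\begin{lemma}\label{sigma}
An operator $T$ has an approximating sequence $(G_n)$ iff $T\in\Lw$. In that case the coset
$$
\Sigma(T):=\{\Tr G_n\}_{n=1}^\infty+\ell_\infty\ \in\ \mathbb C^{\mathbb N}/\ell_\infty
$$
is independent of $(G_n)$. The map $\Sigma$ is linear and vanishes on $\Com\Lw$.
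\end{lemma}

\begin{proof}
If $T\in\Lw$ then $(T_n)$ is an approximating sequence by~\eqref{best}. Conversely, let $(G_n)$ be one, with $\rank G_n\le Cn$ and $C\in\mathbb N$. Then~\eqref{best} gives
$n\,s_{(C+1)n}(T)^2\le\|T-G_n\|_2^2=O(n^{-1})$, so $T\in\Lw$.

The difference of two approximating sequences for $T$ has rank $O(n)$ and Hilbert-Schmidt norm $O(n^{-1/2})$, so its trace is $O(1)$ by~\eqref{CS}. Linear combinations of approximating sequences approximate the corresponding linear combinations, so $\Sigma$ is linear. Finally, $[G_n,X]$ approximates $[T,X]$ and has trace zero.
\end{proof}

For Hermitian $T$ we may truncate the spectral expansion, which gives
\begin{equation}\label{herm}
\Big\{\sum_{j=1}^n\lambda_j(T)\Big\}_{n=1}^\infty\in\Sigma(T), \qquad T=T^*\in\Lw .
\end{equation}

\begin{theorem}\label{com}
An operator $T\in\Lw$ belongs to $\Com\Lw$ iff $\Sigma(T)=0$.
\end{theorem}

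\begin{proof}
One direction is in Lemma~\ref{sigma}. For the other, write $\equiv$ for equality modulo $\Com\Lw$. If $b_j=O(1/j)$ and $(u_j)$ is any orthonormal sequence, then
\begin{equation}\label{iso}
\sum_j b_ju_ju_j^*\equiv\diag b,
\end{equation}
because the difference is $[W\diag b,W^*]$ for the isometry $W\colon h_j\mapsto u_j$.

Let $\Sigma(T)=0$. Taking adjoints in an approximating sequence shows that $\Sigma(T^*)=0$, so we may assume that $T$ is Hermitian. By~\eqref{herm} its eigenvalues $\lambda_j$ have bounded partial sums. After scaling, $|\lambda_j|\le 1/(2j)$, so that
$$
\alpha_j:=\lambda_j+\frac1j\in\Big[\frac1{2j},\frac3{2j}\Big].
$$
Merge the sequences $\{\alpha_j\}$ and $\{-1/j\}$ into one sequence $\{x_m\}$, with partial sums $y_m$ and $y_0=0$, as follows. If $y_{m-1}\le0$, let $x_m$ be the first unused $\alpha_j$. Otherwise let it be the first unused $-1/j$. Both series diverge, so every term is used.

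Suppose that $i$ positive and $k$ negative terms have been used after $m=i+k\ge2$ steps. Then $i,k\ge1$ and
\begin{equation}\label{trap}
-1/k<y_m\le\alpha_i .
\end{equation}
Indeed, $y_2=\alpha_1-1$; a positive step from $(-1/k,0]$ ends in $(-1/k,\alpha_{i+1}]$; and a negative step from $(0,\alpha_i]$ ends in $(-1/(k+1),\alpha_i]$. In particular $y_m$ is bounded. But
$$
y_m=\sum_{j=1}^i\lambda_j+\sum_{j=1}^i\frac1j-\sum_{j=1}^k\frac1j=\log\frac ik+O(1).
$$
Hence $i$ and $k$ are both comparable with $m$, and~\eqref{trap} gives $y_m=O(1/m)$.

Apply~\eqref{iso} to $T$, to the two subsequences that make up $x$, and to $y$:
$$
T\equiv\diag\alpha-D\equiv\diag x=\sum_{m\ge1}y_mh_mh_m^*-\sum_{m\ge1}y_mh_{m+1}h_{m+1}^*\equiv0 .
$$
Thus $T\in\Com\Lw$.
\end{proof}

\section{Applications to singular traces}

The next theorem reads off all three parts of the trace theorem from $\Sigma$. Part (ii) is a form of a known measurability criterion, see \cite{SS}. We prove it with the usual logarithmic means.

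\begin{theorem}\label{abstract}
Let $T\in\Lw$, $\{r_n\}\in\Sigma(T)$ and $c\in\mathbb C$. Then $a_n:=r_n/\log(1+n)$ is bounded and:
\begin{enumerate}[(i)]
\item $\Tr_\omega(T)=\omega(a)$ for every Dixmier trace $\Tr_\omega$;
\item $\Tr_\omega(T)=c$ for every Dixmier trace iff $a_n\to c$;
\item $\tau(T)=c\,\tau(D)$ for every trace $\tau$ on $\Lw$ iff $r_n=c\log n+O(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
No assertion depends on the representative, so take $r_n=\Tr T_n$. Then $|r_{n+1}-r_n|\le s_{n+1}(T)=O(1/n)$. It follows that $a$ is bounded and
\begin{equation}\label{slow}
a_{n+1}-a_n=O\Big(\frac{1}{n\log(1+n)}\Big).
\end{equation}

(i) Both sides are linear in $T$, by Lemma~\ref{sigma}. They agree on positive operators, by~\eqref{herm}, and these span $\Lw$.

(ii) By (i) it suffices to show that each limit point $b$ of $a$ equals $\omega(a)$ for some dilation invariant state $\omega$. Choose $n_k\ge e^k$ with $a_{n_k}\to b$, and a free ultrafilter $\mathcal U$ on $\mathbb N$. Set
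$$
\omega(x):=\lim_{k\to\mathcal U}\frac{1}{\log k}\int_{n_k}^{kn_k}x_{\lceil t\rceil}\,\frac{dt}{t}, \qquad x\in\ell_\infty .
$$
This is a state vanishing on $c_0$. Dilating $x$ by $l$ amounts to dividing both limits of integration by $l$, which changes the integral by at most $2\|x\|_\infty\log l$. So $\omega$ is dilation invariant. By~\eqref{slow}, $a_m-a_{n_k}=O(k^{-1}\log k)$ uniformly for $n_k\le m\le kn_k$. Hence $\omega(a)=b$.

(iii) By~\eqref{herm}, $\{\log n\}\in\Sigma(D)$, so the condition on $r_n$ says that $\Sigma(T-cD)=0$. By Theorem~\ref{com} this holds iff every trace vanishes on $T-cD$.
\end{proof}

\section{Applications to operators on Euclidean space}

We recall the definitions of \cite{KLPS}. Given a bounded operator $V\ge0$, a bounded operator $T$ is \emph{$V$-modulated} if
\begin{equation}\label{mod}
\|T(1+tV)^{-1}\|_2=O(t^{-1/2}), \qquad t\ge1 .
\end{equation}
Taking $t=1$ shows that $T$ is Hilbert-Schmidt. In this section $\mathcal H=L_2(\mathbb R^d)$ and $V:=(1-\Delta)^{-d/2}$, the Fourier multiplier by $\langle\xi\rangle^{-d}=(1+|\xi|^2)^{-d/2}$. The $V$-modulated operators are then called \emph{Laplacian modulated}. Let $M_\phi$ denote multiplication by $\phi$. One calls $T$ \emph{compactly based} when $T=M_\phi T$, and \emph{compactly supported} when $T=M_\phi TM_\phi$, with some $\phi\in C_c^\infty(\mathbb R^d)$.

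Put $\hat u(\xi)=\int e^{-i\langle y,\xi\rangle}u(y)\,dy$. By Plancherel's theorem the Hilbert-Schmidt operators are exactly those of the form
$$
(Tu)(x)=(2\pi)^{-d}\int_{\mathbb R^d}e^{i\langle x,\xi\rangle}p_T(x,\xi)\hat u(\xi)\,d\xi, \qquad p_T\in L_2(\mathbb R^d\times\mathbb R^d).
$$
The \emph{symbol} $p_T$ is unique, and
\begin{equation}\label{planch}
\Tr(TS^*)=(2\pi)^{-d}\iint p_T(x,\xi)\overline{p_S(x,\xi)}\,d\xi\,dx .
\end{equation}
If $T$ is compactly based then $p_T$ vanishes for $x$ outside a ball. So the integrals $I_n(T)$ of the introduction, formed with $p_T$, converge absolutely, and we define $\Res(T)$ by the same formula. The boundedness of its defining sequence will follow from Theorem~\ref{abstract}.

\subsection{Approximation of Laplacian modulated operators}

Fix a ball $K=\{|x|\le R\}$, $R>0$, and let $E$ be multiplication by its indicator function. Let $\Pi_n$ be the Fourier multiplier by the indicator function of $B_n:=\{|\xi|\le n^{1/d}\}$.

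\begin{lemma}\label{taylor}
There are operators $F_n$ with $\rank F_n=O(n)$ and $\|\Pi_nE-F_n\|_2=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
The map $u\mapsto\widehat{\Pi_nEu}$ has kernel $e^{-i\langle y,\xi\rangle}$ for $(y,\xi)\in K\times B_n$, and zero elsewhere. Define $F_n$ by replacing the exponential with
$$
\sum_{k<N}\frac{(-i\langle y,\xi\rangle)^k}{k!}, \qquad N:=\lceil 2eRn^{1/d}\rceil .
$$
Then $F_nu$ depends only on the moments $\int_Ky^\beta u(y)\,dy$ with $|\beta|<N$, so $\rank F_n\le N^d=O(n)$. On $K\times B_n$ the two kernels differ by at most
$$
\frac{(Rn^{1/d})^N}{N!}\le\Big(\frac{eRn^{1/d}}{N}\Big)^N\le2^{-N}.
$$
This set has measure $O(n)$, so $\|\Pi_nE-F_n\|_2=O(n^{1/2}2^{-N})=O(n^{-1/2})$.
\end{proof}

\begin{proposition}\label{key}
If $T$ is Laplacian modulated and $ET=T$, then $TE\in\Lw$ and
$$
\{(2\pi)^{-d}I_n(T)\}_{n=1}^\infty\in\Sigma(TE).
$$
\end{proposition}

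\begin{proof}
Outside $B_n$ we have $\langle\xi\rangle^{-d}\le1/n$, so $\|(1+nV)(1-\Pi_n)\|\le2$. Thus~\eqref{mod} gives $\|T(1-\Pi_n)\|_2=O(n^{-1/2})$. Since
\begin{equation}\label{split}
TE-TF_n=T(1-\Pi_n)E+T(\Pi_nE-F_n),
\end{equation}
$(TF_n)$ is an approximating sequence for $TE$, and $TE\in\Lw$ by Lemma~\ref{sigma}. The symbol of $E\Pi_n=(\Pi_nE)^*$ is the indicator function of $K\times B_n$. By~\eqref{CS} and~\eqref{planch},
$$
\Tr(TF_n)=\Tr(T\Pi_nE)+O(n^{-1/2})=(2\pi)^{-d}\int_K\int_{B_n}p_T(x,\xi)\,d\xi\,dx+O(n^{-1/2}).
$$
The integral is $I_n(T)$, because $ET=T$ forces $p_T$ to vanish for $x\notin K$.
\end{proof}

\subsection{The trace theorem}

\begin{theorem}[Trace theorem]\label{main}
Let $T$ be compactly based and Laplacian modulated. Assume that $T\in\Lw$, which is automatic if $T$ is compactly supported. Then, for $\rho\in\mathbb C$:
\begin{enumerate}[(i)]
\item for every Dixmier trace,
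$$
\Tr_\omega(T)=\frac{1}{d(2\pi)^d}\,\omega(\Res(T));
$$
\item all Dixmier traces take the value $\rho/(d(2\pi)^d)$ on $T$ iff $\Res(T)$ is the scalar $\rho$;
\item the identity
$$
\tau(T)=\frac{\tau(D)}{d(2\pi)^d}\,\rho
$$
holds for every trace $\tau$ on $\Lw$ iff $I_n(T)=\frac{\rho}{d}\log n+O(1)$, and then $\Res(T)=\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $K$ to contain the support of $\phi$, so that $ET=T$. If $T$ is compactly supported then also $T=TE$, which lies in $\Lw$ by Proposition~\ref{key}. Whenever $T\in\Lw$, Lemma~\ref{sigma} gives $\Sigma(T)=\Sigma(ET)=\Sigma(TE)$. By Proposition~\ref{key} we may therefore apply Theorem~\ref{abstract} with $r_n=(2\pi)^{-d}I_n(T)$ and $c=\rho/(d(2\pi)^d)$.
\end{proof}

A pseudo-differential operator of order $-d$ has a smooth symbol with
$|\partial_x^\alpha\partial_\xi^\beta p(x,\xi)|\le C_{\alpha\beta}\langle\xi\rangle^{-d-|\beta|}$ for all multi-indices. We need one standard property: such an operator $P$ is bounded from $L_2$ to the Sobolev space $H^d$, \cite[Theorem 18.1.13]{Hor}. In other words, $V^{-1}P$ is bounded.

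\begin{corollary}\label{psdo}
A compactly based pseudo-differential operator $P$ of order $-d$ is Laplacian modulated and belongs to $\Lw$. Hence Theorem*~\ref{intro:trace} holds.
\end{corollary}

\begin{proof}
Choose $K$ with $EP=P$. The symbol of $P(1+tV)^{-1}$ vanishes for $x\notin K$ and is $O((|\xi|^d+t)^{-1})$, so~\eqref{planch} gives~\eqref{mod}. Also by~\eqref{planch},
$$
\|V(1-\Pi_n)E\|_2^2=\|E(1-\Pi_n)V\|_2^2=\frac{|K|}{(2\pi)^d}\int_{|\xi|>n^{1/d}}\langle\xi\rangle^{-2d}\,d\xi=O(n^{-1}).
$$
So~\eqref{split}, with $V$ in place of $T$, shows that $(VF_n)$ approximates $VE$. Therefore $EV=(VE)^*\in\Lw$, and $P=(EV)(V^{-1}P)\in\Lw$.
\end{proof}

\begin{example}[Connes' formula]
Let $P$ be, in addition, classical. Then $p=p_{-d}+O(|\xi|^{-d-1})$ for $|\xi|\ge1$, with $p_{-d}$ homogeneous of degree $-d$ in $\xi$. Polar coordinates give
$$
I_n(P)=\frac1d\Res_W(P)\log n+O(1), \qquad \Res_W(P)=\int_{\mathbb R^d}\int_{\mathbb S^{d-1}}p_{-d}(x,s)\,ds\,dx .
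$$
By Theorem~\ref{main}(iii), Connes' formula holds for every trace with $\tau(D)=1$.
\end{example}

\subsection{The eigenvalue formula}

The proof of the trace theorem is complete. For Theorem*~\ref{intro:eigen} we remove the word Hermitian from~\eqref{herm}. That this is possible is known from \cite{K} and \cite{DK}, and we give a direct argument.

We use Carleman's determinant of a Hilbert-Schmidt operator $A$,
$$
{\det}_2(1+A)=\prod_j(1+\lambda_j(A))e^{-\lambda_j(A)}, \qquad\text{where}\quad \sum_j|\lambda_j(A)|^2<\infty .
$$
It is continuous for $\|\cdot\|_2$, and equals $\det(1+A)e^{-\Tr A}$ when $A$ has finite rank, \cite[Theorem 9.2]{S}. Extracting eigenvalue sums from the first Fourier coefficient of $\log|{\det}_2|$ is in the spirit of Lindel\"of's theorem on entire functions of integer order, and was done recently in \cite{APRS} and \cite[Lemma 2]{NPS}. Here Hadamard's inequality ties that coefficient directly to $\Tr T_n$.

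\begin{theorem}\label{eigen}
For every $T\in\Lw$, on any $\mathcal H$, we have $\{\sum_{j=1}^n\lambda_j(T)\}_{n=1}^\infty\in\Sigma(T)$.
\end{theorem}

\begin{proof}
Use the expansion~\eqref{schmidt} and scale so that $\|Te_j\|=s_j(T)\le1/j$. Write $\lambda_j=\lambda_j(T)$ and $t_m:=\Tr T_m=\sum_{j\le m}(Te_j,e_j)$. Fix $n$, and let $|z|=n$ and $m>n$.

The number $\det(1+zT_m)$ is the determinant of the matrix with entries $((1+zT)e_j,e_i)$, $i,j\le m$. By Hadamard's inequality its modulus is at most $\prod_{j\le m}\|(1+zT)e_j\|$. The first $n$ factors have product at most $\prod_{j\le n}(1+n/j)=\binom{2n}{n}\le4^n$. For the others,
$$
\|(1+zT)e_j\|^2\le1+2\,\mathrm{Re}\,z(Te_j,e_j)+\frac{n^2}{j^2}\le\exp\Big(2\,\mathrm{Re}\,z(Te_j,e_j)+\frac{n^2}{j^2}\Big).
$$
As $\sum_{j>n}n^2/j^2\le n$ and $4\sqrt e<e^2$, we get $|\det(1+zT_m)|\le e^{2n}|e^{z(t_m-t_n)}|$. Letting $m\to\infty$ shows that
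$$
u(\theta):=2n-\log\big|e^{zt_n}{\det}_2(1+zT)\big|\ge0, \qquad z=ne^{i\theta}.
$$

Consider the Fourier coefficients of index $0$ and $1$ of the function $\log|1+we^{i\theta}|-\mathrm{Re}(we^{i\theta})$. By the logarithmic series they both vanish if $|w|\le1$, and they equal $\log|w|$ and $\frac12(1/\overline w-w)$ if $|w|>1$. The function is uniformly $O(|w|^2)$ as $w\to0$, so we may sum over $w=n\lambda_j$ term by term. If $N$ is the number of $j$ with $n|\lambda_j|>1$, the corresponding coefficients of $u$ are
$$
u_0=2n-\sum_{j\le N}\log(n|\lambda_j|), \qquad
u_1=\frac n2\Big(\sum_{j\le N}\lambda_j-t_n\Big)-\frac12\sum_{j\le N}\frac{1}{n\overline{\lambda_j}} .
$$
Since $u\ge0$ we have $|u_1|\le u_0\le2n$, whence
\begin{equation}\label{almost}
\Big|\sum_{j\le N}\lambda_j-t_n\Big|\le4+\frac Nn .
\end{equation}
Moreover $u_0\ge0$ gives $|\lambda_n|\le e^2/n$, and this holds for every $n$. So $N\le e^2n$, and $\sum_{j\le N}\lambda_j$ differs from $\sum_{j\le n}\lambda_j$ by at most $e^2n$ terms, each of modulus at most $e^2/n$. With~\eqref{almost} this yields $\sum_{j\le n}\lambda_j=t_n+O(1)$.
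\end{proof}

\begin{corollary}\label{eigenLM}
If $T$ is compactly based and Laplacian modulated, whether or not it belongs to $\Lw$, then
$$
\sum_{j=1}^n\lambda_j(T)=(2\pi)^{-d}I_n(T)+O(1).
$$
\end{corollary}

\begin{proof}
Choose $K$ with $ET=T$. The products $ET$ and $TE$ have the same non-zero eigenvalues with the same algebraic multiplicities. Apply Theorem~\ref{eigen} to $TE$ and use Proposition~\ref{key}.
\end{proof}

\section{Closed manifolds}

When $V$ itself belongs to $\Lw$ its spectral truncations have finite rank, and Lemma~\ref{taylor} is not needed.

\begin{proposition}\label{diagonal}
Let $0\le V\in\Lw$ and let $(e_j)$ be an orthonormal basis with $Ve_j=s_j(V)e_j$. If $T$ is $V$-modulated, then $T\in\Lw$ and $\{\sum_{j=1}^n(Te_j,e_j)\}_{n=1}^\infty\in\Sigma(T)$.
\end{proposition}

\begin{proof}
Let $Q_n$ be the projection onto the span of $e_1,\dots,e_n$. Then $\|(1+nV)(1-Q_n)\|=1+ns_{n+1}(V)=O(1)$. By~\eqref{mod}, $(TQ_n)$ is an approximating sequence for $T$, and its traces are the stated sums.
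\end{proof}

Let $(X,g)$ be a closed Riemannian manifold of dimension $d$. Take an orthonormal basis $(e_j)$ of eigenfunctions of $-\Delta_g$, ordered by increasing eigenvalue, and put $V:=(1-\Delta_g)^{-d/2}$. Weyl's law gives $s_n(V)=O(n^{-1})$. Following \cite{KLPS}, a $V$-modulated operator $T$ is called \emph{Hodge-Laplacian modulated}, and its residue is
$$
\Res(T):=d(2\pi)^d\Big[\Big\{\frac{1}{\log(1+n)}\sum_{j=1}^n(Te_j,e_j)\Big\}_{n=1}^\infty\Big]\in\ell_\infty/c_0 .
$$
We recover \cite[Theorem 7.6]{KLPS}.

\begin{theorem}[Trace theorem on a closed manifold]\label{manifold}
Every Hodge-Laplacian modulated operator $T$ belongs to $\Lw$. It satisfies (i)--(iii) of Theorem~\ref{main} and the formula of Corollary~\ref{eigenLM}, with $I_n(T)$ replaced by $(2\pi)^d\sum_{j=1}^n(Te_j,e_j)$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{diagonal} with Theorem~\ref{abstract} and, for the eigenvalues, with Theorem~\ref{eigen}.
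\end{proof}

\end{document}
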